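\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dg}{\dagger}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Polynomial maps of maximal degree from the 2-ball to the 4-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational proper map from the unit ball of $\C^2$ to the unit ball of $\C^4$ is known to have degree at most five. We classify the polynomial maps that attain this bound. There are exactly three up to unitary equivalence: the monomial map of D'Angelo, a map with octahedral symmetry, and a map with dihedral symmetry. The last two are not spherically equivalent to any monomial map.
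\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A proper holomorphic map $\B^2\to\B^N$ between unit balls that is smooth up to the boundary restricts to a CR immersion of the 3-sphere into the $(2N-1)$-sphere. Such a map is rational by a theorem of Forstneri\v{c} (\cite{Fo}), and its degree is unchanged by automorphisms of either ball. For $N=2$ the map is itself an automorphism (\cite{Al}). For $N=3$, Faran (\cite{Fa}) found four equivalence classes. Each contains a monomial map, the largest degree is three, and only one class has that degree.

For $N=4$ the classification is open. D'Angelo studied the monomial maps in \cite{DA1}, Lebl (\cite{Le}) proved that maps of degree two are equivalent to monomial ones, and normal forms in degree three are given in \cite{DJ}. At the other end of the range, D'Angelo, Kos and Riehl (\cite{DKR}) proved the sharp bound $2N-3$ for the degree of a monomial map. D'Angelo conjectured the same bound for all rational maps. This fails for large $N$, even for polynomial maps (\cite{Gr}, \cite{CGYY}), but Hu, Shi and Yuan (\cite{HSY}) recently proved it for $N=4$, improving Meylan's bound (\cite{Me}) from six to five.

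It remains to find the maps of degree five. Among monomial maps there is only one (see \cite{LL}), and to our knowledge it is the only quintic in the literature. We solve the problem for polynomial maps, with respect to both of the usual notions of equivalence.

\begin{defn}
Two maps $f,\tilde f:\B^2\to\B^N$ are \emph{spherically equivalent} if $\tilde f=\tau\circ f\circ\sigma$ for automorphisms $\sigma$ of $\B^2$ and $\tau$ of $\B^N$. They are \emph{unitarily equivalent} if $\sigma$ and $\tau$ can be taken unitary.
\end{defn}

\begin{thm}\label{main}
A polynomial map $f:\C^2\to\C^4$ of degree five restricts to a proper map $\B^2\to\B^4$ if and only if it is unitarily equivalent to one of the following:
\begin{enumerate}
\item the monomial map
\[ \mathbf M=\big(z_1^5,\ z_2^5,\ \sqrt5\,z_1^3z_2,\ \sqrt5\,z_1z_2^2\big); \]
\item the octahedral map
\[ \mathbf O=\tfrac1{\sqrt6}\big(z_1^5-5z_1z_2^4,\ z_2^5-5z_1^4z_2,\ \sqrt5\,(z_1^4+z_2^4),\ \sqrt{60}\,z_1^2z_2^2\big); \]
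\item the dihedral map
\[ \mathbf D=\tfrac1{\sqrt{24}}\big(3z_1^5-5z_1z_2^4,\ 3z_2^5-5z_1^4z_2,\ \sqrt{15}\,(z_1^4+z_2^4),\ \sqrt{80}\,z_1z_2\big). \]
\end{enumerate}
No two of these are spherically equivalent.
\end{thm}

We do not assume that $f(0)=0$ or that the components of $f$ are homogeneous. The theorem shows that the uniqueness of Faran's extremal map does not persist for $N=4$. Neither does its monomiality.

\begin{thm}\label{nonmon}
For $N=4$ and $N=5$ there are proper polynomial maps $\B^2\to\B^N$ of degree $2N-3$ that are not spherically equivalent to a monomial map, namely:
\begin{enumerate}
\item for $N=4$, the maps $\mathbf O$ and $\mathbf D$;
\item for $N=5$, the icosahedral map $\mathbf I$ of \eqref{icos}.
\end{enumerate}
\end{thm}

The condition that $f$ preserve spheres is written in \S\ref{eqsec} as a system of identities among the homogeneous parts of $f$, following \cite{DA2}. The models are verified and distinguished in \S\ref{modelsec}, which contains the proof of Theorem \ref{nonmon}. The classification branches according to the dimension $\delta$ of the space spanned by the components of the quintic part of $f$. In \S\ref{adaptsec} we show that $\delta$ is two or three and make a first reduction in each case. When $\delta=2$ the components can be made homogeneous, and \S\ref{twosec} shows that each possible order of vanishing at the origin gives at most one map. In \S\ref{threesec} we prove that the identities have no solution with $\delta=3$. The only classification result we use is Faran's bound: a proper polynomial map $\B^2\to\B^3$ has degree at most three.

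The argument depends on $f$ being polynomial. We do not decide whether there are further rational maps of degree five that are not equivalent to polynomial ones.

\section{Sphere Maps}

\subsection{Basic Definitions, Kernels}

Let $S^j$ be the space of binary forms of degree $j$ in $z=(z_1,z_2)$. A \emph{kernel} is a polynomial $K$ in $z$ and $\bar w$, where $w\in\C^2$ is an independent variable. Its \emph{span} is the linear span of the polynomials $K(\cdot,w)$, and its \emph{rank} is the dimension of the span. A kernel of bidegree $(i,j)$ has \emph{weight} $i-j$.

Unbarred polynomials are always evaluated at $z$ and barred ones at $w$. Thus $P\bar Q$ means $P(z)\overline{Q(w)}$. For vectors, $\ip PQ$ is the sum of these products over the components, and $|P|^2=\ip PP$. Put
\[ x_1=|z_1|^2,\qquad x_2=|z_2|^2,\qquad \rho=x_1+x_2. \]
If $X,Y$ are any unitary coordinates on $\C^2$, we write $x=|X|^2$ and $y=|Y|^2$, so that $\rho=x+y$. For $\zeta\ne0$, let $\ell_\zeta$ be the linear form $\rho(\cdot,\zeta)$.

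For $P\in S^j$ define $P^\dg(z)=\overline{P(\bar z_2,-\bar z_1)}$. This operation is conjugate-linear and multiplicative, with
\[ z_1^\dg=z_2,\qquad z_2^\dg=-z_1,\qquad P^{\dg\dg}=(-1)^jP. \]
It replaces each root of $P$ by the orthogonal line. It also acts on Hermitian kernels by $\sum\pm|P|^2\mapsto\sum\pm|P^\dg|^2$, and this action fixes $\rho$. A kernel $\sum P_i\bar Q_i$ that is homogeneous in $\bar w$ is divisible by $\rho$ exactly when $\sum P_iQ_i^\dg=0$.

\begin{lem}\label{rank}
Let $K\neq0$ be a bihomogeneous kernel.
\begin{enumerate}
\item If $\rho^i$ divides $K$, then $K$ has rank at least $i+1$.
\item Suppose $\rho$ divides $K$ and the span of $K$ has basis $\gamma P,\gamma Q$, with $P,Q\in S^m$ coprime. Then $K=\gamma\bar\gamma'\rho B$ for a form $\gamma'$ and a kernel $B$ of bidegree $(m-1,m-1)$ and rank $m$. Modulo $\rho$, $B$ reduces to a nonzero multiple of the Wronskian of $P$ and $Q$.
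\end{enumerate}
\end{lem}

\begin{proof}
Dehomogenize by $z=(s,1)$ and $\bar w=(1,-t)$, so that $\rho=s-t$. Write $K=\sum_{j=1}^rP_j(s)Q_j(t)$, where $r$ is the rank. If $(s-t)^r$ divided $K$, then $\sum_jP_j^{(k)}Q_j=0$ for all $k<r$. This is impossible because the Wronskian of the $P_j$ is nonzero, which proves (1). In (2), vanishing on $s=t$ gives
\[ K=\gamma(s)\,\tilde\gamma(t)\,\big(P(s)Q(t)-P(t)Q(s)\big). \]
The last factor divided by $s-t$ is the B\'ezoutian of $P$ and $Q$. Its determinant is their resultant up to sign, and its restriction to $s=t$ is their Wronskian.
\end{proof}

We also use the following fact from linear algebra. A Hermitian kernel $K$ of rank $r$ is the reproducing kernel of a nondegenerate Hermitian product on its span, and
\begin{equation}\label{frame}
\text{if } K=\sum_{j=1}^r\pm|P_j|^2, \text{ then the $P_j$ are an orthogonal basis with squared norms $\pm1$.}
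\end{equation}
If $K=\sum c_M|M|^2$ is diagonal in the monomials $M$, those with $c_M\ne0$ are orthogonal with squared norms $1/c_M$. Unless stated otherwise, $S^j$ carries the product with kernel $\rho^j$, the Fischer product. In it $X^iY^{j-i}$ has squared norm $1/\binom ji$, and the adjoint of multiplication by a form $v$ is a positive multiple of the differential operator $\bar v(\partial)$.

\subsection{Structure Equations}\label{eqsec}

By the maximum principle, a nonconstant polynomial map $f$ is proper from $\B^2$ to $\B^N$ if and only if it has norm one on the unit sphere. By polarization, this says that $|f|^2=1$ on the complex hypersurface $\rho=1$.

Let $f$ have degree five. Subscripts on $f$, and later on $g$ and $h$, denote homogeneous parts. Replacing $\bar w$ by $\bar w/\rho$ gives
\begin{equation}\label{L}
\sum_j\rho^{5-j}\ip f{f_j}=\rho^5.
\end{equation}
The part of weight $\mu\ge0$ of this identity is
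\begin{equation}\tag{$E_\mu$}
\sum_j\rho^{5-j}\ip{f_{j+\mu}}{f_j}=\begin{cases}\rho^5,&\mu=0,\\0,&\mu>0.\end{cases}
\end{equation}
Two immediate consequences of \eqref{L} are
\begin{equation}\label{cons}
\ip f{f_5}\equiv0\mod\rho,\qquad\qquad f(z)\ne0\ \text{ for } z\neq0.
\end{equation}

\subsection{The Models}\label{modelsec}

The map $\mathbf M$ is proper because
\begin{equation}\label{Mid}
\rho^5-x_1^5-x_2^5=5\rho\,x_1x_2(x_1^2+x_1x_2+x_2^2)=5\rho\, x_1^3x_2+5\rho^2x_1x_2^2.
\end{equation}
For real $c$, the off-diagonal terms cancel in the sum
\begin{multline*}
|z_1^5-cz_1z_2^4|^2+|z_2^5-cz_1^4z_2|^2+c\rho|z_1^4+z_2^4|^2\\
=(1+c)\big(x_1^5+x_2^5+c\,(x_1^4x_2+x_1x_2^4)\big).
\end{multline*}
For $c=5$ the last factor is $\rho^5-10\rho x_1^2x_2^2$, and for $c=\tfrac53$ it is $\rho^5-\tfrac{10}3\rho^3x_1x_2$. Hence $\mathbf O$ and $\mathbf D$ are proper. Next define
\begin{equation}\label{icos}
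\begin{aligned}
\mathbf I=\tfrac1{\sqrt{10}}\big(&\sqrt3\,(z_1^7+7z_1^2z_2^5),\ \sqrt3\,(z_2^7-7z_1^5z_2^2),\\
&\sqrt7\,(z_1^6-3z_1z_2^5),\ \sqrt7\,(z_2^6+3z_1^5z_2),\ \sqrt{350}\,z_1^3z_2^3\big).
\end{aligned}
\end{equation}
Let $r=z_1^5\bar w_2^5+z_2^5\bar w_1^5$. The off-diagonal terms of $10(|\mathbf I_7|^2+\rho|\mathbf I_6|^2)$ are
\[ 42(x_1^2-x_2^2)r-42\rho(x_1-x_2)r=0, \]
and the diagonal coefficients are $10,70,210,350,350,210,70,10$. The sum is therefore $10\rho^7$, and $\mathbf I$ is proper. The names of the maps refer to the binary polyhedral groups, whose classical covariants (\cite{Kl}) supply their components.

Let $f$ be any of these four maps. Its components are homogeneous of degree at least two, and the first two are coprime. By Euler's identity, the origin is the only point at which the differential of $f$ is zero. The order of vanishing of $f-f(0)$ there is thus an invariant of spherical equivalence. It equals $3,4,2$ for $\mathbf M,\mathbf O,\mathbf D$ respectively, so these three maps are inequivalent.

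Now suppose that one of $\mathbf O,\mathbf D,\mathbf I$ is spherically equivalent to a monomial map. Then there is a 2-torus of automorphisms $\sigma$ of $\B^2$, each satisfying $f\circ\sigma=\tau\circ f$ for some automorphism $\tau$. By the previous paragraph $\sigma$ fixes the origin, hence so does $\tau$, and both are unitary. In unitary coordinates $X,Y$ that diagonalize the torus, the pencil spanned by the two components of top degree $d$ is therefore spanned by monomials. Having no common factor, it contains $X^d$. But no member of the pencil involves $z_1^3z_2^{d-3}$, so $X$ is a multiple of $z_1$ or $z_2$, and neither $z_1^d$ nor $z_2^d$ lies in the pencil. This proves Theorem \ref{nonmon}.

\section{First Adaptations}\label{adaptsec}

From now on $f:\B^2\to\B^4$ is a proper polynomial map of degree five, and we make unitary changes of coordinates freely. Let $f_\nu$ be its lowest nonzero homogeneous part, and let $\delta$ be the rank of $|f_5|^2$.

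By \eqref{cons} and Lemma \ref{rank}, $\delta\ge2$. Since $\rho^5$ has rank six, $(E_0)$ shows that $\nu<5$. Then $(E_{5-\nu})$ reads $\ip{f_5}{f_\nu}=0$, so $\delta\le3$.

\subsection{Leading Part of Rank Two}

\begin{prop}\label{graded}
If $\delta=2$, then up to unitary equivalence $f=(\gamma\theta,\gamma\theta^\dg,u,v)$ for binary forms $\gamma,\theta,u,v$. Here $\theta$ and $\theta^\dg$ are coprime of degree $m\in\{3,5\}$, $\deg\gamma=5-m$, $\deg u=4$, and $\deg v\le4$.
\end{prop}

\begin{proof}
Write $f=(F,g)$, where $F$ and $g$ take values in $\C^2$ and $\deg g\le4$. The leading part of $F$ is $\gamma(\theta,\theta')$, with $\theta,\theta'$ coprime of some degree $m\ge1$. By \eqref{cons}, $F$ is a polynomial multiple of $(\theta'^\dg,-\theta^\dg)$. Comparing leading parts gives $(\theta,\theta')=\kappa(\theta'^\dg,-\theta^\dg)$ for a constant $\kappa$, whence $(-1)^m|\kappa|^2=-1$. So $m$ is odd, and after changing a phase,
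\[ F=\varphi\,(\theta,\theta^\dg) \]
for a polynomial $\varphi$ with leading form $\gamma$. By Lemma \ref{rank},
\begin{equation}\label{Btwo}
|\theta|^2+|\theta^\dg|^2=\rho B,
\end{equation}
where $B$ has rank $m$ and is not divisible by $\rho$. If $m=1$, then $B$ is a positive constant and $(\sqrt B\,\varphi,g)$ is a proper map to $\B^3$ of degree four, contrary to Faran's bound. Thus $m\in\{3,5\}$.

Let $\mu\geq0$ be the highest weight occurring in $|g|^2$. The part of that weight is the limit of $\lambda^{-\mu}\ip{g(\lambda z)}{g(w/\lambda)}$ as $\lambda\to+\infty$, so its rank is at most two. It is the direct sum of the \emph{blocks} $\ip{g_{j+\mu}}{g_j}$, so the ranks of the blocks add up to at most two.

Let $\mu'$ be the highest weight in $|\varphi|^2$. If $\mu>\mu'$, then $(E_\mu)$ involves only the blocks. At least two of them must be nonzero, and the one of highest degree is divisible by $\rho$, so it has rank at least two. This is too much. If $\mu<\mu'$, then $(E_{\mu'})$ has a single nonzero term, which is also impossible. Hence $\mu=\mu'$.

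Suppose $\mu>0$, so that $m=3$. If $\gamma'$ is the lowest form of $\varphi$, then $(E_\mu)$ reads
\begin{equation}\label{topwt}
\gamma\bar\gamma'B+\sum_{i\ge0}\rho^i\ip{g_{4-i}}{g_{4-i-\mu}}=0.
\end{equation}
Since $B$ has rank three and is not divisible by $\rho$, exactly two blocks are nonzero: the one with $i=0$, and one with some $i>0$. The components of $g_4$ must be dependent. Otherwise the vanishing of $\ip{g_4}{g_j}$ for $j<4-\mu$ would force $g_j=0$ for these $j$, and the second block would be zero. So we may take $g=(g',g'')$, where $g'$ has leading form $u\in S^4$ and $\deg g''<4$.

Dividing \eqref{L} by $\rho$ gives $\varphi\bar\gamma B+g'\bar u\equiv0\bmod\rho$. Therefore $g'=r\varphi$ for a homogeneous rational function $r$, and \eqref{topwt} becomes
\[ \gamma\bar\gamma'(B+|r|^2)=-\rho^i\,v\bar v', \]
where $v$ and $v'$ are the highest and lowest forms of $g''$, and $\deg v=4-i\ge\mu$. The function $(B+|r|^2)/\rho^i$ is Hermitian, positive for generic $w=z$, and a product of a function of $z$ and a function of $\bar w$. It therefore equals $|r'|^2$, where $r'$ is a constant multiple of $v/\gamma$. Now $(E_0)$ reads
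\[ \sum_j\rho^{2-j}|r'\varphi_j|^2+\sum_j\rho^{4-i-j}|g''_j|^2=\rho^{4-i}. \]
Modulo $\rho$ this says that a positive multiple of $vv^\dg$ vanishes, a contradiction.

Hence $\mu=\mu'=0$. So $\varphi=\gamma$, and the homogeneous parts of $g$ take values in mutually orthogonal subspaces. We may then choose homogeneous components $u,v$ for $g$. One of them has degree four, by $(E_0)$ and because $\rho$ does not divide $B$.
\end{proof}

\subsection{Leading Part of Rank Three}

The next argument is Meylan's (\cite{Me}), applied to lines through the origin.

\begin{prop}\label{order}
If $\delta=3$, then $\nu\ge2$.
\end{prop}

\begin{proof}
Fix a generic unit vector $\zeta$. In \eqref{L} put $z=\tau\zeta$ and $\bar w=(\zeta_2,-\zeta_1)+\sigma\bar\zeta$, so that $\rho=\tau\sigma$. For $n=0,1,2$, the coefficient of $\sigma^n$ is an equation
\[ A_n(\tau)\,f(\tau\zeta)=0, \]
where $A_n$ is a row vector of polynomials of degree at most $n$. The vector $A_n(0)$ is the $n$th Taylor coefficient in $\sigma$ of $\overline{f_5(w)}$. Since $\delta=3$ and $\zeta$ is generic, these three vectors are independent.

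By Cramer's rule, $f(\tau\zeta)$ is proportional over $\C(\tau)$ to a nonzero vector of polynomials of degree at most $0+1+2=3$. By \eqref{cons}, the components of $\tau^{-\nu}f(\tau\zeta)$ have no common zero. Hence $5-\nu\le3$.
\end{proof}

\section{Classification: Rank Two Case}\label{twosec}

Let $f$ be as in Proposition \ref{graded}, and put $j=\deg v$, with $j=0$ if $v$ is constant. With $B$ as in \eqref{Btwo}, equation $(E_0)$ is
\begin{equation}\label{G}
|\gamma|^2B+|u|^2+\rho^{4-j}|v|^2=\rho^4.
\end{equation}
Note that $B^\dg=B$. Once $u$ and $v$ are known, \eqref{G} determines $|f_5|^2=\rho|\gamma|^2B$, and so determines the first two components up to a unitary matrix.

The nonzero kernel
\begin{equation}\label{four}
\rho^5-\rho^{5-j}|v|^2=|\gamma\theta|^2+|\gamma\theta^\dg|^2+|z_1u|^2+|z_2u|^2
\end{equation}
has rank at most four. By Lemma \ref{rank}, $j\ge2$.

\subsection{$j=2$: Dihedral Symmetry}

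Let $T:S^3\to S^5$ be multiplication by $v$. Then \eqref{four} is the kernel of the operator $1-TT^*$. So the largest eigenvalue of $T^*T$ is $1$, with multiplicity at least two.

By Takagi's factorization we may take $v=\sqrt A\,z_1^2+\sqrt{A'}\,z_2^2$, with $A\ge A'\ge0$ and $A>0$. Then $10\,T^*T$ is the direct sum of
\[ \begin{bmatrix}10A+A'&\sqrt{3AA'}\\ \sqrt{3AA'}&3A+6A'\end{bmatrix}, \]
acting on the orthonormal pair $z_1^3,\sqrt3z_1z_2^2$, and the same matrix with $A$ and $A'$ exchanged. Neither matrix is scalar, so they must share the largest eigenvalue. Their characteristic polynomials in $\lambda$ differ by $6(A-A')\big(\lambda-4(A+A')\big)$. Since $4(A+A')<10A+A'$, the number $4(A+A')$ is not the largest eigenvalue. Thus $A=A'$.

After another unitary change, $|v|^2=\kappa x_1x_2$. The kernel \eqref{four} is then diagonal, with coefficients
\[ 1,\quad5-\kappa,\quad10-3\kappa,\quad10-3\kappa,\quad5-\kappa,\quad1. \]
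They are nonnegative and two of them vanish, so $\kappa=\frac{10}3$. By \eqref{frame}, $z_1u$ and $z_2u$ are unit vectors in the span of $z_1^5,z_1^4z_2,z_1z_2^4,z_2^5$, where these monomials have squared norms $1,\frac35,\frac35,1$. It follows that $u=c_1z_1^4+c_2z_2^4$ with $|c_1|^2=|c_2|^2=\frac58$. Adjusting phases, we obtain $\mathbf D$.

\subsection{$j=3$: The Monomial Map}

Apply $\dg$ to \eqref{G} and eliminate $B$ between the two equations:
\begin{equation}\label{odd}
|\gamma^\dg u|^2+\rho|\gamma^\dg v|^2-|\gamma u^\dg|^2-\rho|\gamma v^\dg|^2=\rho^4\big(|\gamma^\dg|^2-|\gamma|^2\big).
\end{equation}

Suppose the right side is nonzero. Then $\gamma$ is quadratic. By Takagi's factorization and a rescaling of $\gamma$ and $\theta$, we may take $\gamma^\dg=z_1^2-tz_2^2$ with $0\le t<1$. The right side of \eqref{odd} is a positive multiple of $\rho^5(x_1-x_2)$, which is diagonal with coefficients $1,4,5,0,-5,-4,-1$. It has rank six, and the left side consists of six signed squares. By \eqref{frame}, $z_1\gamma^\dg v$ and $z_2\gamma^\dg v$ have no $z_1^3z_2^3$ term, and their squared norms in the product defined by $\rho^5(x_1-x_2)$ are equal. The first condition gives
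\[ \gamma^\dg v=(z_1^4-t^2z_2^4)(c_1z_1+c_2z_2). \]
The products of $z_1^4-t^2z_2^4$ with $z_1^2,z_1z_2,z_2^2$ are orthogonal, with squared norms
\[ n_1=1-\tfrac15t^4\quad>\quad n_2=\tfrac14(1-t^4)\quad>\quad n_3=\tfrac15-t^4. \]
So the two squared norms differ by $|c_1|^2(n_1-n_2)+|c_2|^2(n_2-n_3)>0$, a contradiction.

Therefore $|\gamma^\dg|^2=|\gamma|^2$, and \eqref{odd} becomes
\[ |u|^2-|u^\dg|^2=\rho\big(|v^\dg|^2-|v|^2\big). \]
The forms $v$ and $v^\dg$ are independent because their degree is odd. By Lemma \ref{rank}, $u$ and $u^\dg$ are independent, their greatest common divisor $q$ is quadratic, and $q$ divides $v$. Since $q^\dg$ is proportional to $q$, we may take $q=z_1z_2$.

Evaluating $(E_0)$ at $w=(1,0)$ and $w=(0,1)$ now shows that $z_1^5,z_2^5$ is a basis of the span of $|f_5|^2$, and that $|f_5|^2=x_1^5+x_2^5$. Write $u=qu'$ and $v=qv'$. By \eqref{Mid},
\[ |u'|^2+\rho|v'|^2=5(x_1^2+x_1x_2+x_2^2). \]
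Reducing modulo $\rho$ shows that $u'u'^\dg$ is a multiple of $z_1^2z_2^2$. So $u'$ is a monomial, and then so is $v'$. Exchanging coordinates if necessary, $v'$ is a multiple of $z_2$. Comparing coefficients gives $|u'|^2=5x_1^2$ and $|v'|^2=5x_2$, which is $\mathbf M$.

\subsection{$j=4$: Octahedral Symmetry}

If $m=3$, then \eqref{G} writes $\rho^4$ as five signed squares, so $B$ is positive definite on $S^2$. Then $\rho B$ has rank four, contrary to \eqref{Btwo}. Thus $\gamma$ is constant. By \eqref{G} and $B^\dg=B$, the span $U$ of $u$ and $v$ is invariant under $\dg$.

Equation $(E_0)$ writes $\rho^5$ as six squares, so $z_1u,z_2u,z_1v,z_2v$ are orthonormal. In particular $\dim U=2$, and $\rho(|u|^2+|v|^2)$ is the reproducing kernel of $S^1U$. Hence $U$ determines $f$ up to a unitary change of target coordinates.

Taking adjoints in the orthonormality relations shows that the compressions to $U$ of $z_1\partial_2$, $z_2\partial_1$ and $z_1\partial_1-z_2\partial_2$ are zero. In other words, $U$ is orthogonal to $\mathfrak{su}(2)\cdot U$. Such subspaces are called anticoherent in \cite{PP}.

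The quartics fixed by $\dg$ form the five-dimensional real irreducible representation of $SU(2)$. Identify it with the traceless real symmetric $3\times3$ matrices, on which $SU(2)$ acts through $SO(3)$. Then $U$ is the complexification of a real plane, any two members $M,M'$ of which satisfy
\[ 0=\operatorname{tr}([\Xi,M]M')=\operatorname{tr}(\Xi\,[M,M'])\qquad\text{for all }\Xi\in\mathfrak{so}(3). \]
So $M$ and $M'$ commute, and a rotation carries the plane to the traceless diagonal matrices. There is consequently at most one map with $j=4$ up to unitary equivalence, and it is $\mathbf O$.

\section{Classification: Rank Three Case}\label{threesec}

This section completes the proof of Theorem \ref{main} by excluding $\delta=3$. Write $f=(h,g)$, where the three components of $h_5$ are independent and $g$ is a scalar polynomial of degree at most four.

First suppose that $h$ is homogeneous. Then $g$ is homogeneous too, since otherwise the equation $(E_\mu)$ of highest weight would have a single nonzero term. So $|h|^2+\rho^i|g|^2=\rho^5$ for some $i\geq1$. Lemma \ref{rank} gives $i\le2$, and counting squares gives $i\ge2$. By \eqref{frame}, the forms $gX^2,\sqrt2\,gXY,gY^2$ are unit vectors for all unitary coordinates $X,Y$. Write $g=\sum c_kX^{3-k}Y^k$, $A=|c_0|^2+|c_3|^2$ and $A'=|c_1|^2+|c_2|^2$. The norm conditions imply
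\[ 11A+3A'=20,\qquad 2A+A'=5, \]
so $A=1$. As the coordinates were arbitrary, $|g|^2+|g^\dg|^2=\rho^3$. This is impossible because $\rho^3$ has rank four.

So the lowest part of $h$ is $h_{5-\mu}$ for some $\mu\ge1$. The highest weight in $|h|^2$ is then $\mu$, and the structure equations force the same for $|g|^2$. Let $u\in S^{5-i}$ and $v\in S^{5-i-\mu}$ be the highest and lowest forms of $g$, where $i\ge1$. Equation $(E_\mu)$ is
\begin{equation}\label{hh}
\ip{h_5}{h_{5-\mu}}=-\rho^iu\bar v.
\end{equation}
Proposition \ref{order} gives $i+\mu\le3$, so $(i,\mu)$ is one of $(2,1)$, $(1,1)$, $(1,2)$.

\subsection{The Branch $(i,\mu)=(2,1)$}

By \eqref{hh}, $h_5=uH$ and $h_4=vH'$, where $H,H'$ are triples of quadratic forms with $\ip H{H'}=-\rho^2$. Equation $(E_0)$ is
\[ |u|^2(|H|^2+\rho^2)+\rho|v|^2(|H'|^2+\rho^2)=\rho^5. \]
Taking for $w$ a root $\zeta$ of $u$ shows that $v$ divides $\ell_\zeta^4$. So in suitable unitary coordinates $u$ and $v$ are multiples of $X^3$ and $Y^2$. The identity also shows that $|H|^2+\rho^2=\rho\alpha$ for some $\alpha$ of bidegree $(1,1)$. Dividing by $\rho$ and reducing modulo $Y^2$, we find
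\[ |u|^2\alpha=x^3(x+4y),\qquad\text{and hence}\qquad|v|^2(|H'|^2+\rho^2)=y^2(6x^2+4xy+y^2). \]
Thus $|H|^2=\rho(px+qy)$ with constants $p,q>0$. From $\ip H{H'}=-\rho^2$ we get
\[ |H'|^2+\rho^2=\Big(1+\frac1p\Big)x^2+\Big(2+\frac4{p+q}\Big)xy+\Big(1+\frac1q\Big)y^2. \]
The coefficient of $xy$ here is less than four times that of $y^2$, a contradiction.

\subsection{Normal Form for $i=1$}

By \eqref{hh}, the components of $h_{5-\mu}$ span $vS^1$. The singular value decomposition provides unitary coordinates and constants $a,b>0$ with
\[ h_{5-\mu}=v\,(az_1,\ bz_2,\ 0),\qquad h_5=(-uz_1/a,\ -uz_2/b,\ k), \]
where the second formula follows from the first and \eqref{hh}. Fix the notation
\begin{gather*}
c=b^{-2}-a^{-2},\qquad D=a^2-b^2=a^2b^2c,\qquad t=1+b^2,\\
\alpha=\rho+x_1/a^2+x_2/b^2,\qquad\beta=\rho+a^2x_1+b^2x_2=t\rho+Dx_1.
\end{gather*}
Since $\rho$ divides $|h_5|^2$, we have
\begin{equation}\label{kk}
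kk^\dg=c\,uu^\dg z_1z_2,
\end{equation}
and in particular $c\neq0$.

Let $\gamma$ be the greatest common divisor of $u$ and $k$, and write $u=\gamma u_0$ with $\deg u_0=n$. Then $1\le n\le4$, because the components of $h_5$ are independent. By \eqref{kk}, $k/\gamma$ is a constant multiple of $z_1u_0^\dg$ or of $z_2u_0^\dg$. Exchanging coordinates if necessary,
\begin{equation}\label{knorm}
k=\varepsilon\gamma z_1u_0^\dg,\qquad|\varepsilon|^2=(-1)^nc,\qquad\gcd(u_0,\,z_1u_0^\dg)=1.
\end{equation}
Define a Hermitian kernel $B$, which has rank $n$ by Lemma \ref{rank}, by
\begin{equation}\label{Bthree}
(-1)^n|u_0^\dg|^2-|u_0|^2=\rho B.
\end{equation}
Then $|h_5|^2=\rho\,\big(|u|^2/b^2+cx_1|\gamma|^2B\big)$.

\subsection{The Branch $(i,\mu)=(1,1)$}

Here $v$ is cubic, and $(E_0)$ is
\[ \alpha|u|^2+|k|^2+\rho\beta|v|^2=\rho^5. \]
The three terms are positive semidefinite of ranks $2,1,3$. By \eqref{frame} they are the reproducing kernels of the mutually orthogonal spaces $uS^1$, $\C k$ and $vS^2$. In particular, the kernel of $vS^2$ is divisible by $\rho$.

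Let $\Delta=\bar v(\partial)$ and $\Delta_j=(\partial_j\bar v)(\partial)$ for $j=1,2$. Orthogonality says
\[ 0=\Delta(z_ju)=z_j\Delta u+\Delta_ju. \]
Applying $\partial_j$ and summing over $j$ gives $6\Delta u=0$, so $\Delta_1u=\Delta_2u=0$. Two coprime quadratic forms generate all quartics, so the partial derivatives of $v$ have a common factor. Thus $v=Y^2l$ in suitable unitary coordinates, with $l$ linear.

If $l$ is a multiple of $Y$, the kernel of $vS^2$ is $10x^2y^3+5xy^4+y^5$, which is not divisible by $\rho$. Otherwise the partial derivatives of $v$ span $YS^1$, so $u$ is a multiple of $X^4$ and $\alpha$ is a multiple of $x+5y$. Then $X,Y$ agree with $z_1,z_2$ up to order and phase, and $k$ is a monomial by \eqref{kk}. The orthogonal complement $vS^2$ of $uS^1+\C k$ is therefore spanned by monomials, which forces $l$ to be a multiple of $X$. Its kernel is $10x^3y^2+10x^2y^3+5xy^4$, again not divisible by $\rho$.

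\subsection{The Branch $(i,\mu)=(1,2)$}

Now $v$ is quadratic, $g=v+g_3+u$, and $h=h_3+h_4+h_5$. By \eqref{cons}, $\rho$ divides $\ip{h_4}{h_5}$. In view of \eqref{knorm}, this forces $u_0^\dg$ to divide the last component of $h_4$, and the general solution is
\[ h_4=\big(az_1\varphi+au_0\psi,\ \ bz_2\varphi,\ \ \varepsilon u_0^\dg\psi/c\big),\qquad\varphi\in S^3,\quad\psi\in S^{4-n}. \]
Introduce the forms and the kernel
\[ s=g_3-\varphi,\qquad p=t\varphi+s,\qquad e=Dz_1\varphi+a^2u_0\psi,\qquad R=\rho p+e\bar w_1. \]
Direct expansion, using \eqref{Bthree}, gives
\begin{align*}
\ip{h_5}{h_4}&=\rho(\gamma z_1\bar\psi B-u\bar\varphi),&
|h_4|^2&=\frac{|e|^2}D+\rho\Big(b^2|\varphi|^2+\frac{|\psi|^2B}c\Big),\\
\ip{h_4}{h_3}&=\bar v(R-\rho g_3),&
b^2|\varphi|^2+|g_3|^2&=\frac{|p|^2+b^2|s|^2}t.
\end{align*}
So $(E_1)$ is $\gamma(z_1\bar\psi B+u_0\bar s)=-\bar vR$. Since $B$ is nonsingular on $S^{n-1}$ and $u_0\notin z_1S^{n-1}$, the form $v$ divides both $s$ and $\psi$. Write $s=vl$ with $l=l_1z_1+l_2z_2$, and $\psi=v\chi$, where $\chi=0$ if $n>2$. Equations $(E_1)$ and $(E_0)$ become
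\begin{gather}
R=-\gamma\,(z_1\bar\chi B+u_0\bar l\,),\label{E1}\\
\frac t{b^2}|u|^2+cx_1|\gamma|^2B+\frac{|e|^2}D+\frac{\rho|p|^2}t+\rho|v|^2\Lambda=\rho^4,\label{E0}
\end{gather}
where $\Lambda$ is the kernel of bidegree $(1,1)$ given by
\[ \Lambda=\beta+\frac{b^2}t|l|^2+\frac1c|\chi|^2B. \]
We record two consequences of \eqref{E1} and the definitions:
\begin{equation}\label{div}
\gamma\text{ divides } z_2p\text{ and }z_1p+e;\qquad e=\frac Dtz_1p+v\Theta,\quad\Theta=a^2u_0\chi-\frac Dtz_1l.
\end{equation}

Take for $w$ a root $\zeta$ of $v$. The third and fourth terms of \eqref{E0} then add up to $\overline{\varphi(\zeta)}\,R(\cdot,\zeta)$, so $\gamma$ divides $\ell_\zeta^4$. Hence there are unitary coordinates $X,Y$ such that
\begin{equation}\label{XY}
\text{if $n<4$, then $\gamma$ is a multiple of $X^{4-n}$ and $v$ is a multiple of $Y^2$.}
\end{equation}
Five subcases remain.

\subsubsection{$n=1$}
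Consider only the terms of \eqref{E0} that are divisible by neither $X^3$ nor $\bar X^3$. If $X$ is not a multiple of $z_2$, then $\gamma$ divides $p$ and $e$, and only the last term on the left contributes. If $X$ is a multiple of $z_2$, then $X^2$ divides $p$ and $e\equiv-z_1p\bmod X^3$. There is then a further contribution from $(1/D+1/t)|z_1p|^2$. By \eqref{knorm} we have $-t<D<0$, so this contribution is a nonpositive multiple of $x^2y^2$.

Let $\lambda_1y^3+\lambda_2xy^2$ be the diagonal part of $|v|^2\Lambda$. In both cases the coefficients of $y^4$, $xy^3$ and $x^2y^2$ give $\lambda_1=1$, $\lambda_1+\lambda_2=4$ and $\lambda_2\ge6$. This is impossible, so $n\geq2$ from here on.

\subsubsection{$\chi=0$ and $l\neq0$}
Equation \eqref{E1} reads
\[ z_1\big((1+a^2)\varphi+vl\big)=-\bar l_1u,\qquad z_2(t\varphi+vl)=-\bar l_2u. \]
We claim that $v$ divides $\varphi$ and $u$. This is immediate if $l_1=0$ or $l_2=0$. Otherwise $z_1z_2$ divides $u$. Then $z_1$ divides $\gamma$, so $v$ is a multiple of $z_2^2$ by \eqref{XY}. The first equation gives $z_2\mid\varphi$, the second gives $z_2^2\mid u$, and the first then gives $z_2^2\mid\varphi$. This proves the claim.

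So every component of $f$ other than $k$ is divisible by $v$, and $\rho^5\equiv|k|^2\bmod v$. This is impossible, since the span of $\rho^5$ maps onto the two-dimensional space $S^5/vS^3$.

\subsubsection{$\chi=0$ and $l=0$}
Now \eqref{E1} gives $\varphi=0$, so $p=e=0$. Reducing \eqref{E0} modulo $\rho$ shows that $u_0u_0^\dg$ is a constant multiple of $z_1z_2$ times the Wronskian of $u_0$ and $u_0^\dg$. A root of $u_0$ of multiplicity $r$ is a root of this Wronskian of multiplicity exactly $r-1$. So every root of $u_0$ is a root of $z_1z_2$, and $u_0$ is a multiple of $z_2^n$ by \eqref{knorm}. Equation $(E_0)$ takes the form
\begin{equation}\label{tri}
\alpha|u|^2+|k|^2=|\gamma|^2\big(c_0x_2^{n+1}+c_1x_1x_2^n+c_2x_1^{n+1}\big)=\rho^5-\rho^2\beta|v|^2,
\end{equation}
with $c_0,c_1,c_2>0$. Divisibility by $\rho^2$ forces $n$ to be odd and $c_0:c_1:c_2=n:(n+1):1$. So $n=3$ and $c_0:c_1=3:4$.

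By \eqref{XY}, the coefficients of $\bar X^5$ and $\bar X^4\bar Y$ in \eqref{tri} are $X^5$ and $5X^4Y$. Hence $X^4$ and $X^3Y$ lie in the span of $z_2^4,z_1z_2^3,z_1^4$. This requires $X$ to be a multiple of $z_2$, and then $c_0:c_1=1:5$, a contradiction.

\subsubsection{$\chi\neq0$ and $X$ is a multiple of $z_2$}
Since $\chi\neq0$, we have $n=2$, so $\chi$ is a constant, $c>0$ and $a>b$. The forms $\gamma$ and $v$ are multiples of $z_2^2$ and $z_1^2$.

By \eqref{div}, $z_1$ divides $e$. The coefficient of $\bar w_1$ in \eqref{E1} then gives $l_1=0$. Also $z_2$ divides $p$ and $e$, hence $\Theta$, hence $u_0$. Scale $\gamma$ so that $u_0=z_2(z_2+qz_1)$. Then
\[ B=x_1-x_2-qz_1\bar w_2-\bar qz_2\bar w_1. \]
The coefficient of $z_1^4\bar w_1^3\bar w_2$ in \eqref{E0} shows that $\Lambda$ is diagonal, so $q=0$.

The coefficient of $\bar w_2$ in \eqref{E1} now shows that $\gamma$ divides $p$. It therefore divides $e$ and $\Theta$, so $l=0$. Reducing \eqref{E0} modulo $z_2^2$, we find that $\Lambda$ is a positive multiple of $x_1+3x_2$. But in $\Lambda=\beta+|\chi|^2(x_1-x_2)/c$ the coefficient of $x_1$ exceeds that of $x_2$, a contradiction.

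\subsubsection{$\chi\neq0$ and $X$ is not a multiple of $z_2$}
Again $n=2$. By \eqref{div}, $\gamma$ divides $p$, $e$ and $\Theta$. So
\[ p=t\gamma\phi,\qquad e=\gamma(Dz_1\phi+V), \]
where $\phi$ is a linear form and $V$ is a constant multiple of $Y^2$. Equations \eqref{E1} and \eqref{E0} become
\begin{gather}
\bar\chi z_1B+u_0\bar l+\beta\phi+V\bar w_1=0,\label{last1}\\
|\gamma|^2\Omega+\rho|v|^2\Lambda=\rho^4,\qquad
\Omega=\frac t{b^2}|u_0|^2+cx_1B+\frac{|Dz_1\phi+V|^2}D+t\rho|\phi|^2.\nonumber
\end{gather}
Reduction modulo $X^2$ gives $|v|^2\Lambda=y^2(3x+y)$. Hence there are constants $\kappa,\kappa'>0$ with
\begin{equation}\label{OL}
\Lambda=\kappa'(3x+y),\qquad\Omega=\kappa(x^2+4xy+3y^2).
\end{equation}

We now compute $\Omega$ modulo $\bar X^2$ in a second way. Put $\tau=c/\chi$ and $\omega=\phi-\tau z_1$. Since $\gamma$ divides $\Theta$, we have
\begin{equation}\label{cong}
\frac t{b^2}\,\bar u_0\equiv\bar\tau\bar w_1\bar l\mod\bar X^2.
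\end{equation}
By \eqref{cong} and \eqref{last1}, the first two terms of $\Omega$ add up to $-\bar\tau\bar w_1(\beta\phi+V\bar w_1)$ modulo $\bar X^2$. Expanding the other two terms, we obtain
\[ \Omega\equiv\phi\,(\beta\bar\omega+z_1\bar V)+V\overline W\mod\bar X^2,\qquad\text{where } W=z_1\omega+V/D. \]
The Hermitian transpose of \eqref{last1} is $\chi\bar w_1B+l\bar u_0+\beta\bar\phi+z_1\bar V=0$. By \eqref{cong}, its first two terms add up to $\bar\tau\bar w_1(\Lambda-\beta)$ modulo $\bar X^2$. Therefore
\begin{align}
\beta\bar\omega+z_1\bar V&\equiv-\bar\tau\bar w_1\Lambda\mod\bar X^2,\label{last2}\\
\Omega&\equiv-\bar\tau\bar w_1\phi\Lambda+V\overline W\mod\bar X^2.\label{last3}
\end{align}

Let $e_X,e_Y$ be the basis dual to $X,Y$. At $z=e_X$, $w=e_Y$, both $\rho$ and $\Lambda$ vanish, and \eqref{last2} reduces to $z_1(e_X)\overline{W(e_Y)}=0$. Since $X$ is not a multiple of $z_2$, we have $z_1(e_X)\neq0$, so $W(e_Y)=0$.

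Let $\sigma=z_1(e_Y)$. Setting $w=e_Y$ in \eqref{last3} and using \eqref{OL} gives
\[ -\bar\tau\bar\sigma\kappa'\phi=3\kappa Y. \]
Since $V$ is a multiple of $Y^2$, the coefficient of $xy$ on the right side of \eqref{last3} is therefore $9\kappa$. By \eqref{OL}, the coefficient on the left side is $4\kappa$. This contradiction excludes $\delta=3$ and completes the proof of Theorem \ref{main}.\qed

\end{document}
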